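\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\mincr}{mincr}

\title[Optimal systolic inequalities on closed Finsler surfaces]{Rationality of the optimal systolic inequalities on closed Finsler surfaces}
\author{Claude}
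\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce the optimal systolic inequality for reversible Finsler metrics, on every closed nonsimply connected surface, to a finite quadratic program. The least Holmes--Thompson area at unit systole is a rational multiple of $1/\pi$. It is attained by a surface made of finitely many squares, and an algorithm computes both the constant and this extremal surface. We also derive the asymptotics of the least number of edges of an embedded graph with given face-width, and show that this number is eventually a quasi-polynomial on orientable surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed connected surface other than the sphere. The \emph{systole} of a metric on $S$ is the least length of a noncontractible loop. Sharp lower bounds on the area in terms of the systole go back to C.~Loewner for the torus, P.~Pu~\cite{Pu52} for the projective plane and C.~Bavard~\cite{Ba86} for the Klein bottle. Much less is known in negative Euler characteristic. Even the fact that Loewner's bound holds in every positive genus is very recent~\cite{CV26,Li26}.

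We work with reversible Finsler metrics and the Holmes--Thompson area. The \emph{Finsler systolic area} of $S$ is
\[
\sigma_F(S):=\inf_F \frac{\area(S,F)}{\sys(S,F)^2}.
\]
It is known for three surfaces.

\begin{theorem}[\cite{Iv11,Sa10,Co20}]\label{known}
The projective plane, the torus and the Klein bottle have Finsler systolic area $\frac{2}{\pi}$.
\end{theorem}

The first two cases are due to S.~Ivanov and S.~Sabourau; see~\cite{IMV26} for their extension to length spaces. The third was conjectured by S.~Sabourau and Z.~Yassine~\cite{SY15}, who obtained it for symmetric metrics from their optimal inequalities on Mobius bands. It was proved by M.~Cossarini.

Each of these arguments is tied to the topology of the surface at hand. To our knowledge, the literature contains no general procedure for finding the optimal constant, and no finite description of an extremal metric on an arbitrary surface. The nearest structural result is Riemannian and assumes a curvature bound: among nonpositively curved metrics, the extremal ones are flat with finitely many conical singularities~\cite{KS21}.

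In this article, we give such a procedure and such a description for all surfaces. A \emph{square-tiled surface} is a closed surface obtained by gluing finitely many unit squares along their sides, each square carrying the $\ell^1$-norm.

\begin{theorem}\label{main}
Let $S$ be a closed connected surface, orientable or not, other than the sphere. There is a positive rational number $q(S)$ with the following properties.
\begin{enumerate}
\item Every reversible Finsler metric on $S$ satisfies
\begin{equation}\label{eq:main}
\area(S)\geq \frac{4}{\pi}\,q(S)\,\sys(S)^2,
\end{equation}
and the constant is optimal. That is, $\sigma_F(S)=\frac4\pi q(S)$.
\item Some square-tiled surface homeomorphic to $S$ attains equality in~\eqref{eq:main}.
\item There is an algorithm which, given $S$, outputs $q(S)$ and such a square-tiled surface.
\end{enumerate}
\end{theorem}

For $S\neq\RP^2$, the number $q(S)$ is the minimum of an explicit quadratic function on a finite union of rational polytopes, see Definition~\ref{def:q}. These polytopes are far too large for practical computation, and we do not obtain new numerical values.

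Theorem~\ref{main} has a counterpart for graphs. The \emph{face-width} of a graph embedded in $S$ is the least number of points in which it meets a noncontractible loop. Let $e(S,k)$ be the least number of edges of an embedded graph of face-width at least $k$. It is known to have order $k^2$; see~\cite{CHM15,DFM26} for related bounds.

\begin{theorem}\label{graphs}
Let $S$ be a closed connected surface other than the sphere and the projective plane. Then
\[
e(S,k)=\pi\,\sigma_F(S)\,k^2+O(k).
\]
If $S$ is orientable, then $e(S,k)\geq\pi\sigma_F(S)k^2$ for every $k\geq1$, with equality for all multiples of some integer. Moreover, in this case $e(S,k)$ agrees with a quasi-polynomial in $k$ for $k$ large enough.
\end{theorem}

The proof starts from Cossarini's idea~\cite{Co20,CS24} of replacing a Finsler metric by a system of curves, so that length and area become numbers of crossings. We straighten these curves with a theorem of M.~de Graaf and A.~Schrijver~\cite{GS97}. At this stage the problem is still infinite dimensional, since the curves may be arbitrarily complicated.

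The new step is to forget all but finitely much information about them, at no cost. We show that only finitely many loops need to be tested (Section~\ref{sec:loops}). We then record only the position of the ends of each curve relative to the ends of these loops. These data determine the lengths of the test loops and a quadratic lower bound on the number of crossings. The curves can always be reconnected so that this lower bound is attained exactly (Section~\ref{sec:form}).

Counting crossings through linked pairs of ends is classical~\cite{CL87,Bo88}. Cutting an object into finitely many types of pieces and regluing them is also the strategy behind D.~Calegari's rationality theorem for stable commutator length~\cite{Ca09}, where the resulting program is linear.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix our conventions on Finsler metrics, square-tiled surfaces and curve systems.

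A \emph{Finsler metric} on $S$ is a function $F$ on $TS$, smooth off the zero section, which restricts on each tangent plane to a symmetric norm whose square has positive definite Hessian. Its Holmes--Thompson \emph{area} is the symplectic volume of the unit co-disc bundle divided by $\pi$. With the same definition, a unit square with the $\ell^1$-norm has area $\frac4\pi$. Square-tiled surfaces are not smooth, but they compete for the same infimum.

\begin{lemma}\label{smoothing}
If a square-tiled surface $X$ is homeomorphic to $S$, then $\sigma_F(S)\leq\area(X)/\sys(X)^2$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. Choose a smooth quadratically convex norm between $\|\cdot\|_1$ and $(1+\delta)\|\cdot\|_1$ which is invariant under the symmetries of the square. It defines a Finsler metric away from the vertices of $X$. Let $U$ be the union of the corner squares of side $\delta$. Inside $U$, interpolate the square of this metric with a very small Riemannian metric. We get a Finsler metric $F$ of area at most $\area(X)+O(\delta)$.

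Let $\psi\colon[0,1]\to[0,1]$ be $0$ on $[0,\delta]$, $1$ on $[1-\delta,1]$, and affine in between. The map given by $(\psi,\psi)$ in each square is homotopic to the identity and collapses $U$ to the vertices. It is $(1-2\delta)^{-1}$-Lipschitz from $F$ to $X$. Hence $\sys(F)\geq(1-2\delta)\sys(X)$. Now let $\delta\to0$.
\end{proof}

\begin{definition}
A \emph{wall system} $W$ is a finite family of closed curves of $S$ in general position. Its number of double points is denoted by $\cro(W)$. The \emph{length} of a curve in general position with $W$ is its number of intersections with $W$, and $\sys(W)$ is the least length of a noncontractible loop. The system is \emph{cellular} if its faces are discs. We write $nW$ for the system obtained by replacing each wall by $n$ parallel strands.
\end{definition}

\begin{lemma}\label{cleaning}
A wall system with positive systole can be made cellular, without changing its systole, by deleting walls contained in discs whose boundaries miss the system.
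\end{lemma}

\begin{proof}
A face which is not a disc contains a simple loop bounding no disc in that face. This loop has length zero, so it bounds a disc $D$ in $S$, and $D$ contains some walls. Any loop can be pushed out of $D$ along $\partial D$ at no cost, so these walls can be deleted. Repeat as long as possible.
\end{proof}

From now on, except in Example~\ref{lens}, we assume $S\neq\RP^2$. A cellular wall system $W$ is dual to a square-tiled surface $X(W)$ with $\cro(W)$ squares, and $nW$ is dual to its $n\times n$ subdivision. A loop of length $j$ for $nW$ is homotopic to a path of $j$ edges in this subdivision. A straight segment of length $\ell$ in a square meets $nW$ at most $n\ell+2$ times. Therefore
\begin{equation}\label{eq:subdiv}
\sys(nW)\geq n\sys(X(W)) \quad\text{and}\quad \sys(X(W))=\lim_{n\to\infty}\tfrac1n\sys(nW).
\end{equation}

Two arrangements of arcs in a disc will be useful. Call an arrangement \emph{isometric} if every path between two boundary points can be replaced by a boundary arc without increasing its length. The \emph{half twist} on $t$ strands joins $2t$ boundary points in antipodal pairs, any two strands crossing once. It is isometric, since the strands separating two boundary points are those with an end on the shorter arc between them. The second arrangement has the advantage of being stable under subdivision.

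\begin{example}\label{lens}
The \emph{lens} on $2m$ strands consists of two bundles of $m$ parallel arcs, the two bundles crossing twice. It has $2m^2$ crossings. Its dual is made of two copies of $[0,m]^2$ glued along the two sides through the origin.

On the boundary of this dual, which has length $4m$, the point $(m,s)$ of one copy is antipodal to the point $(s,m)$ of the other. A path joining them meets one of the glued sides, say at $(u,0)$, the case of $(0,u)$ being symmetric. Its length is thus at least
\[
(m-u)+s+|s-u|+m\geq 2m.
\]
Any shortcut between boundary points would extend to a shortcut between antipodal points. So the lens is isometric.

For $m=1$, identifying antipodal boundary points gives a projective plane with two squares and systole $2$. With Theorem~\ref{known}, this proves Theorem~\ref{main} for $\RP^2$, with $q=\frac12$.
\end{example}

\section{From Finsler metrics to wall systems}\label{sec:discrete}

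In this section, we approximate a Finsler metric by wall systems. The statement is a variant of Cossarini's discretization theorem~\cite{Co20,CS24}. We include a proof because we need it for the systole.

\begin{proposition}\label{discretization}
Let $F$ be a Finsler metric on $S$ and $\varepsilon\in(0,1)$. For arbitrarily large integers $n$, there is a wall system $W$ with
\[
\sys(W)\geq(1-\varepsilon)\,n\sys(F)\quad\text{and}\quad \cro(W)\leq(1+\varepsilon)^2n^2\Big(\frac\pi4\area(F)+\varepsilon\Big).
\]
\end{proposition}

\begin{proof}
Triangulate $S$ by small convex geodesic triangles, in which geodesics are unique and minimizing. In such a triangle $\Delta$, the Liouville measure induces a measure $m_\Delta$ on the unoriented geodesic chords satisfying the formulas of Crofton and Santal\'o (see~\cite{AB06,CS24}):
\[
\ell(\gamma)=\int\#(\gamma\cap c)\,dm_\Delta(c),\qquad \area(\Delta)=\frac2\pi\int\ell(c)\,dm_\Delta(c).
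\]
Thus, the chords separating two boundary points have measure equal to the distance between these points. Moreover, the unordered pairs of crossing chords have measure $\frac\pi4\area(\Delta)$.

Subdivide the edges into segments of length at most $\delta$. For two segments $s,s'$ of $\partial\Delta$, let $a_\Delta(s,s')$ be the measure of the chords joining them. The sum $\sum_{s'}a_\Delta(s,s')$ is the length of $s$, so it is the same for both triangles adjacent to $s$. These matching conditions are linear with integer coefficients. Hence they have a rational solution $a'$ with $(1-\varepsilon)a\leq a'\leq(1+\varepsilon)a$. Let $n$ be any multiple of its denominators.

In each triangle, draw $na'_\Delta(s,s')$ arcs from $s$ to $s'$, two arcs crossing only if their ends alternate, and then only once. Open each segment into a bigon, and connect the arcs arriving from the two sides by a half twist. This defines $W$.

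Two arcs ending on four distinct segments cross only if the corresponding chords do. These pairs contribute at most $(1+\varepsilon)^2n^2\frac\pi4\area(F)$ crossings. The other crossings number at most $\frac32(1+\varepsilon)^2n^2\delta\Lambda$, where $\Lambda$ is the total length of the edges. This gives the second inequality for $\delta$ small.

Since half twists are isometric, a noncontractible loop can be pushed out of the bigons without increasing its length. It then splits into paths, each joining two subdivision points $x,y$ within a triangle. Such a path meets every arc separating $x$ from $y$, so its length is at least $(1-\varepsilon)n\,d_F(x,y)$. Replacing the paths by geodesics gives the first inequality.
\end{proof}

\section{Reduction to finitely many loops}\label{sec:loops}

In this section, we show that the systole can be tested on a finite list of loops depending only on $S$.

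Let $g=2-\chi(S)\geq2$. Fix a simplicial triangulation of $S$ and cut each triangle into three squares. We get a square-tiled surface $X(W_0)$ with systole at least $1$, since a loop of length less than $1$ lies in the open star of a vertex. Set
\[
A=\cro(W_0)+1,\qquad C=2g(8A+7),\qquad N=192(g-1)C.
\]
A triangulation of $S$ with a single vertex has $3(g-1)$ edges. There are finitely many such triangulations up to homeomorphism.

\begin{lemma}\label{triangulation}
Let $W$ be a cellular wall system with $k=\sys(W)\geq1$ and $\cro(W)\leq Ak^2$. Then $S$ has a triangulation with a single vertex, lying in a face of $W$, whose edges have length at most $Ck$.
\end{lemma}

\begin{proof}
Choose a point $p$ off $W$ on a shortest noncontractible loop. Let $B_r$ be the union of the closed faces at distance at most $r$ from $p$, and let $e_r$ be the number of edges of $W$ on its frontier. An edge is counted for at most one $r$, so $\sum_re_r\leq2Ak^2$. Hence $2e_r<k$ for some integer $r$ with $k\leq r\leq k+4Ak$.

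The boundary of a thin neighborhood of $B_r$ meets $W$ at most twice near each frontier vertex. There are at most $e_r$ such vertices. So all components of this boundary have length less than $k$, and bound discs. These discs lie outside $B_r$, because $B_r$ is connected and contains a noncontractible loop. Therefore, the subgraph $G$ of the dual graph spanned by the faces at distance at most $r+2$ from $p$ carries all of $H_1(S;\Z/2)$.

Take a shortest path tree of $G$ rooted at $p$, and $g$ further edges of $G$ whose fundamental cycles form a basis of $H_1(S;\Z/2)$. Running parallel along the tree, these cycles give $g$ simple loops meeting only at $p$, each of length at most $2r+5$. Their complement is connected by homological independence and has Euler characteristic $1$. So it is a $2g$-gon. Triangulate it by diagonals drawn along its boundary. All edges have length at most $2g(2r+5)\leq Ck$.
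\end{proof}

Fix a triangulation $\T$ of $S$ with a single vertex $p$. Gluing ideal triangles without shearing gives a complete hyperbolic metric on $\Sigma=S\setminus\{p\}$, for which the edges of $\T$ are geodesics. Write $\Sigma=\HH^2/\Gamma$. The group $\Gamma$ acts freely on the lifted triangles and edges, and the lifted triangulation is dual to a tree.

A \emph{multicurve} is a finite family of noncontractible closed curves of $\Sigma$, repetitions being allowed. Its \emph{strands} are the lifts of these parametrized curves to $\HH^2$. Thus, the $m$-th power of a closed geodesic has $m$ strands along each lift of this geodesic. A curve is \emph{peripheral} if it is freely homotopic to a power of the loop around $p$. A strand of a nonperipheral curve has two ends on the circle at infinity. Two such strands are \emph{linked} if their ends are four distinct points which alternate.

Let $\cro(\mu)$ be the number of $\Gamma$-orbits of unordered linked pairs of strands of $\mu$. Let $i(\mu,\mu')$ be the number of orbits of linked pairs with one strand from $\mu$ and one from $\mu'$. Define $i(\mu,e)$ likewise for an edge $e$ of $\T$. These numbers ignore peripheral curves, and do not change if an $m$-th power is replaced by $m$ copies. They count the transverse crossings of the geodesic representatives, with multiplicity. Since linked strands must meet, they are lower bounds for the crossings of any representatives in general position.

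For a closed geodesic $c$, let $\|c\|=\sum_e i(c,e)$, the sum running over the edges of $\T$. Our finite list of test loops is
\[
\C=\{\text{simple closed geodesics } c \text{ of }\Sigma \text{ with }\|c\|\leq N\}.
\]
A simple loop of $\Sigma$ is noncontractible in $S$ exactly when it is freely homotopic in $\Sigma$ to a simple closed geodesic, or to the square of a one-sided simple closed geodesic. Here we use that $S\neq\RP^2$.

\begin{proposition}\label{finite}
Let $\mu$ be a multicurve and $k>0$. Suppose that $i(\mu,e)\leq Ck$ for every edge $e$, and that $i(\mu,c)\geq k/2$ for every $c\in\C$. Then $i(\mu,c)\geq k$ for every simple closed geodesic $c\notin\C$.
\end{proposition}

\begin{proof}
Represent $\mu$ by geodesics, and let $c$ be a counterexample with $\|c\|$ minimal. It crosses some edge $e$ more than $64C$ times. So $e$ contains $8C$ disjoint closed segments, each meeting $c$ in exactly eight points. One of them, say $J$, meets $\mu$ at most $k/8$ times. The points of $J\cap c$ cut $c$ into eight arcs. Closing up each arc along $J$ gives eight simple loops.

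We claim that two consecutive arcs $\alpha,\beta$ cannot both give loops contractible in $S$. Otherwise, all loops of the connected graph $\alpha\cup\beta\cup J$ are contractible in $S$, so this graph lies in a disc of $S$. The image of its fundamental group in $\Gamma$ then lies in a parabolic subgroup. In the upper half-plane, we may assume that this subgroup is generated by $z\mapsto z+1$. A lift $\tilde c$ of $c$ therefore crosses three integer translates of a lift of $e$, which are distinct because two geodesics cross at most once.

Since $c$ is simple, the ends $u<v$ of $\tilde c$ satisfy $v-u<1$. Each of the three translates has an end in $(u,v)$. But each of the two ends of a lift of $e$ has at most one integer translate in $(u,v)$. This contradiction proves the claim.

So at least four of the eight loops are noncontractible in $S$. One of the corresponding arcs crosses $\mu$ fewer than $k/4$ times in its interior. The associated loop $c'$ satisfies
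\[
i(\mu,c')<\frac k4+\frac k8<\frac k2 .
\]
After being pushed off $e$, it crosses the edges of $\T$ at most $\|c\|-7$ times. It is homotopic to a simple closed geodesic $c''$ or to its square. Hence $i(\mu,c'')<k/2$ and $\|c''\|<\|c\|$. This contradicts the assumption if $c''\in\C$, and the minimality of $c$ otherwise.
\end{proof}

\section{A quadratic form counting crossings}\label{sec:form}

In this section, we encode multicurves by finitely many numbers. We keep the triangulation $\T$ and work with its lift to $\HH^2$.

Let $\tau$ be an edge or a triangle. Let $Z(\tau)$ be the finite set of ends of those lifts of curves of $\C$ which meet $\tau$. The \emph{cells} of $\tau$ are the points of $Z(\tau)$, together with the open arcs into which $Z(\tau)$ and the ideal vertices of $\tau$ cut the circle at infinity.

Let $e$ be a side of a triangle $\Delta$. A geodesic which meets $\Delta$ and has an end beyond $e$ must cross $e$. Therefore:
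\begin{equation}\label{eq:cells}
\begin{minipage}{0.85\textwidth}
every cell of $\Delta$ is contained in a cell of $e$, and the cells of $\Delta$ lying beyond $e$ are themselves cells of $e$.
\end{minipage}
\end{equation}

A \emph{chord} of an edge is an unordered pair of its cells lying on opposite sides of it. A chord of a triangle is an unordered pair of its cells lying beyond two different sides. By~\eqref{eq:cells}, a chord of $\Delta$ with a cell beyond $e$ \emph{induces} a chord of $e$. Two chords of $\tau$ are \emph{interleaved} if their four cells are distinct and alternate on the circle.

\begin{definition}
A \emph{weight} is a nonnegative $\Gamma$-invariant function $x$ on the chords of the triangles with the following property. For every chord $\kappa$ of an edge, the total weight of the chords inducing $\kappa$ is the same in the two adjacent triangles. We denote this common value by $x(\kappa)$, and the sum of $x(\kappa)$ over the chords of an edge $e$ by $x(e)$.

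The weights form a rational polyhedral cone of finite dimension. Define
\[
Q(x)=\sum_{\Delta}\ \sum_{\{\kappa,\kappa'\}}x(\kappa)x(\kappa')\;-\;\sum_{e}\ \sum_{\{\kappa,\kappa'\}}x(\kappa)x(\kappa').
\]
Here $\Delta$ and $e$ run over the triangles and edges modulo $\Gamma$, and the inner sums run over their unordered pairs of interleaved chords. Let
\[
I(x,x')=Q(x+x')-Q(x)-Q(x')
\]
be the associated bilinear form.
\end{definition}

Given an integer weight $x$, draw $x(\kappa)$ arcs for each chord $\kappa$ of each triangle of $\Sigma$. These arcs join the two corresponding sides and carry the \emph{label} $\kappa$. For each chord of each edge, choose a bijection between the arcs inducing it on the two sides, and connect them accordingly. We call the result a \emph{labeled multicurve of weight $x$}. Its strands follow the dual tree without backtracking, and carry a label at every triangle and every edge that they meet.

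Every family of closed geodesics has a \emph{natural labeling}, by the cells containing the ends of its strands. Let $x_c$ denote the weight of the natural labeling of $c\in\C$. Its labels are pairs of points.

Other labelings occur, but they stay close to the natural one. Orient a strand. Each of its labels then has a forward and a backward cell. By~\eqref{eq:cells}, the forward cells decrease and the backward cells increase as we move along the strand. It follows that
\begin{equation}\label{eq:ends}
\begin{minipage}{0.85\textwidth}
the forward (resp.\ backward) end of a strand lies in the closure of each of its forward (resp.\ backward) cells.
\end{minipage}
\end{equation}
For a peripheral strand, both ends are understood to be the ideal vertex around which it turns.

A linked pair of strands is \emph{visible} if the two strands have different labels at every edge that they both cross.

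\begin{lemma}\label{count}
For a labeled multicurve $\mu$ of weight $x$, the number of orbits of visible linked pairs is $Q(x)$. In particular, $0\leq Q(x)\leq\cro(\mu)$.
\end{lemma}

\begin{proof}
Consider a pair of distinct strands. Count positively the triangles, and negatively the edges, at which their labels are interleaved, modulo the stabilizer of the pair. By definition, $Q(x)$ is the sum of these contributions over the orbits of pairs.

Two strands through a common triangle cross a common edge. The triangles they both meet form a path in the dual tree, and we orient both strands along this path. There are three cases.

\smallskip
\emph{One strand is peripheral.} By~\eqref{eq:ends}, the two cells of each of its labels are adjacent to an ideal vertex, one on each side. No cell lies between them. The labels are never interleaved and the contribution is zero.

\smallskip
\emph{The strands are nonperipheral and have the same ends.} The common path is a line, on which the stabilizer of the pair acts by translations. The property of having distinct forward cells is monotone and periodic along this line, hence constant. The same holds for backward cells. Since the cells are nested, the labels are interleaved everywhere or nowhere. Triangles and edges cancel, and the contribution is zero.

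\smallskip
\emph{The strands are nonperipheral and lie along different geodesics.} Their four ends are distinct, as $\Gamma$ is discrete. The common path $\Delta_0,\dots,\Delta_n$ is finite, and the stabilizer of the pair is trivial. By~\eqref{eq:ends}, two labels are interleaved exactly when the strands are linked, the forward cells differ and the backward cells differ. So the contribution is zero for unlinked strands.

Suppose that the strands are linked. Their forward cells differ in $\Delta_n$ and their backward cells differ in $\Delta_0$. By nesting, there are $\alpha,\beta\in\{0,\dots,n\}$ such that the forward cells differ in $\Delta_j$ exactly for $j\geq\alpha$, and the backward cells differ exactly for $j\leq\beta$.

At the edge between $\Delta_j$ and $\Delta_{j+1}$, the forward cells are those of $\Delta_j$ and the backward cells are those of $\Delta_{j+1}$. The two labels at this edge thus coincide exactly when $\beta\leq j<\alpha$. Hence the pair is visible if and only if $\alpha\leq\beta$. In this case the labels are interleaved in $\beta-\alpha+1$ triangles and $\beta-\alpha$ edges, and the contribution is $1$. Otherwise they are interleaved nowhere.
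\end{proof}

\begin{lemma}\label{linear}
For a labeled multicurve $\mu$ of weight $x$ and $c\in\C$, we have $i(\mu,c)=I(x,x_c)$.
\end{lemma}

\begin{proof}
If a strand of $\mu$ has the same label at an edge as a naturally labeled strand of $c$, then they have the same ends by~\eqref{eq:ends}. So every linked pair formed by a strand of $\mu$ and a strand of $c$ is visible. Apply Lemma~\ref{count} to $\mu$, to $c$ and to their union.
\end{proof}

The next result shows that nothing is lost by passing from multicurves to weights.

\begin{proposition}\label{realize}
Every integer weight $x$ is the weight of a labeled multicurve $\mu$ with $\cro(\mu)=Q(x)$.
\end{proposition}

\begin{proof}
Among the finitely many labeled multicurves of weight $x$, choose $\mu$ whose geodesic representatives have the least total hyperbolic length. Peripheral curves count for zero. By Lemma~\ref{count}, it suffices to show that every linked pair is visible.

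Suppose that two linked strands have the same label at an edge $e$. Represent the nonperipheral curves by geodesics, which pass through the same triangles. The two strands cross $e$ at points $u,u'$, and cross each other at a point $z$. Since the labels agree, we may compose the bijection at $e$ with the transposition of these two strands. This yields another labeled multicurve $\mu'$ of weight $x$. It is obtained from $\mu$ by cutting at $u$ and $u'$ and reconnecting along the segment $[u,u']$.

Slide the two cut points along their strands towards $z$, keeping them at each time in the same open triangle or on the same edge. This is possible because $[u,z]$ and $[u',z]$ cross the same edges. The two cut points never represent the same point of the parametrized multicurve. Indeed, an element of $\Gamma$ identifying them would preserve a triangle or an edge, and so be trivial.

The sliding is therefore a homotopy. It ends with the multicurve obtained by resolving the crossing of the geodesics at $z$. This representative of $\mu'$ has the same length as $\mu$ and has corners. So the geodesic representatives of $\mu'$ are strictly shorter, which is a contradiction.
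\end{proof}

\section{Optimal inequalities and extremal metrics}\label{sec:proof}

In this section, we define $q(S)$ and prove Theorem~\ref{main}.

One-sided curves require additional variables. Two curves homotopic to the same one-sided simple geodesic must intersect, although their strands are not linked. Let $\C^-$ be the set of one-sided curves in $\C$. It is empty when $S$ is orientable.

\begin{definition}\label{def:q}
Let $P_\T$ be the set of pairs $(x,t)$, where $x$ is a weight and $t=(t_c)_{c\in\C^-}$ is nonnegative, such that the weight $y=x+\sum_c t_cx_c$ satisfies
\begin{align*}
y(e)&\leq C &&\text{for every edge } e,\\
I(y,x_c)&\geq1 &&\text{for } c\in\C\setminus\C^-,\\
I(y,x_c)+t_c\geq1\quad\text{and}\quad I(y,x_c)&\geq\tfrac12 &&\text{for } c\in\C^-.
\end{align*}
This is a compact rational polytope, possibly empty. Define
\[
q(S)=\min_{\T}\ \min_{(x,t)\in P_\T}\Big(Q(y)+\frac12\sum_{c\in\C^-}t_c^2\Big),
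\]
where $\T$ runs over the triangulations of $S$ with a single vertex, up to homeomorphism.
\end{definition}

We use the following theorem. For closed curves $\gamma,\gamma'$ of $S$, let $\mincr(\gamma,\gamma')$ be the least number of intersections between curves freely homotopic to them.

\begin{theorem}[de Graaf--Schrijver~\cite{GS97}]\label{GS}
The edges of an Eulerian graph $G$ embedded in a closed surface can be decomposed into closed curves $\gamma_1,\dots,\gamma_r$ with the following property. For every closed curve $\gamma$, the least number of intersections with $G$ of a curve freely homotopic to $\gamma$ and avoiding the vertices is $\sum_j\mincr(\gamma_j,\gamma)$.
\end{theorem}

\begin{proposition}\label{lower}
We have $0\leq q(S)\leq A-1$. Every wall system $W$ with $k=\sys(W)\geq1$ satisfies
\[
\cro(W)\geq q(S)\,k^2-C'k,
\]
where $C'=0$ if $S$ is orientable and $C'=2gC$ otherwise.
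\end{proposition}

\begin{proof}
By Lemma~\ref{cleaning}, we may assume that $W$ is cellular. Suppose first that $\cro(W)\leq Ak^2$, and let $\T$ be given by Lemma~\ref{triangulation}. Decompose $W$ by Theorem~\ref{GS}. Separating the curves $\gamma_j$ where they touch without crossing, we get curves of $\Sigma$ with at most $\cro(W)$ double points.

Let $\mu$ be the family of geodesic representatives in $\Sigma$ of those $\gamma_j$ which are neither contractible nor peripheral, with powers replaced by copies. Let $y$ be the weight of its natural labeling. For $c\in\C^-$, let $t_c$ be the number of $\gamma_j$ homotopic in $\Sigma$ to an odd power of $c$. Then $x=y-\sum t_cx_c$ is a weight, and $y(e)=i(\mu,e)\leq Ck$.

Let $c\in\C$. A curve which is not a power of $c$ meets $c$ in $i(\gamma_j,c)$ points after straightening. A power of $c$ can be made disjoint from $c$, unless $c$ is one-sided and the power is odd. In that case it can be made to meet $c$ once. Since $c$ is noncontractible in $S$, Theorem~\ref{GS} gives $k\leq i(\mu,c)$ if $c$ is two-sided, and $k\leq i(\mu,c)+t_c$ if $c$ is one-sided.

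In the one-sided case, we also apply Theorem~\ref{GS} to the boundary of a thin Mobius band around $c$. This gives $k\leq2i(\mu,c)$. By Lemma~\ref{linear}, we conclude that $(x/k,t/k)\in P_\T$.

Each orbit of linked pairs accounts for a double point of the curves $\gamma_j$. Any two odd powers of the same $c\in\C^-$ cross at least once, and such a crossing comes from unlinked strands. By Lemma~\ref{count},
\[
\cro(W)\geq Q(y)+\sum_c\frac{t_c(t_c-1)}{2}\geq q(S)k^2-\frac12\sum_ct_c .
\]
Since $\sum_ct_c\leq\sum_ey(e)\leq3gCk$, the desired inequality follows.

Apply this to $nW_0$. Its systole is at least $n$ and it has $(A-1)n^2$ crossings. So some $P_\T$ is nonempty, and letting $n\to\infty$ gives $q(S)\leq A-1$. The inequality is then obvious when $\cro(W)>Ak^2$. Finally, $q(S)\geq0$ because $Q$ is nonnegative on integer weights, hence on all weights.
\end{proof}

\begin{lemma}\label{rational}
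A quadratic polynomial with rational coefficients attains its minimum on a nonempty compact rational polytope at a rational point. Such a point can be computed.
\end{lemma}

\begin{proof}
A minimizer lies in the relative interior of some face, and is a critical point of the restriction to the affine span of that face. These critical points form a rational affine subspace on which the polynomial is constant. The intersection of this subspace with the face is a nonempty rational polytope, so it contains a rational point. It suffices to run through the faces.
\end{proof}

\begin{proposition}\label{upper}
There are a cellular wall system $W$ and a positive integer $k$ such that $\cro(W)\leq q(S)k^2$ and $\sys(X(W))\geq k$.
\end{proposition}

\begin{proof}
Choose $\T$ and a rational point $(x,t)\in P_\T$ realizing $q(S)$. Choose $k$ such that $kx$ and $kt$ take even integer values. Apply Proposition~\ref{realize} to $kx/2$, double the resulting multicurve, and add $kt_c$ copies of each $c\in\C^-$. Discard the peripheral curves and replace powers by copies. We obtain a family $\mu$ of primitive closed geodesics with even multiplicities. By Lemma~\ref{linear},
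\[
\cro(\mu)=k^2Q(y),\qquad i(\mu,e)\leq Ck,\qquad i(\mu,c)=k\,I(y,x_c)\quad\text{for } c\in\C.
\]
By Proposition~\ref{finite}, $i(\mu,c)\geq k$ for every simple closed geodesic $c\notin\C$.

Perturb the geodesics of $\mu$ to remove triple points. Replace a geodesic of multiplicity $m$ by a thin band of $m$ parallel strands. This gives a wall system with $\cro(\mu)$ crossings. For each $c\in\C^-$, insert a lens (Example~\ref{lens}) on the $kt_c$ central strands of the band along $c$, in a small disc away from the crossings. The resulting system $W$ satisfies
\[
\cro(W)=k^2Q(y)+\frac12\sum_c(kt_c)^2=q(S)k^2 .
\]

We claim that $\sys(nW)\geq nk$ for every $n$. The system $nW$ is given by the same construction with all multiplicities multiplied by $n$. Let $W'$ be obtained from $nW$ by replacing each lens by a half twist. Since lenses are isometric, a loop can be pushed out of their discs without increasing its $nW$-length. Hence $\sys(nW)\geq\sys(W')$.

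The walls of $W'$ represent $n\mu$, up to replacing pairs of copies of one-sided curves by their squares. Along $c\in\C^-$, the half twist undoes the flip of the Mobius band. So the $nkt_c$ central strands close up into as many walls homotopic to $c$.

The systole of $W'$ is attained by a simple loop avoiding $p$. In $\Sigma$, this loop is homotopic to a simple closed geodesic $c$, or to $c^2$ with $c$ one-sided. In the first case its length is at least $n\,i(\mu,c)$, and at least $n\,i(\mu,c)+nkt_c$ if $c\in\C^-$. In the second case its length is at least $2n\,i(\mu,c)$. By the definition of $P_\T$ and the bound for $c\notin\C$, the length is at least $nk$ in all cases. This proves the claim.

Finally, make $W$ cellular by Lemma~\ref{cleaning}. The same deletions preserve the systole of each $nW$. We conclude by~\eqref{eq:subdiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
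The projective plane was treated in Example~\ref{lens}. For the other surfaces, $q(S)$ is rational by Lemma~\ref{rational}. It is positive by Proposition~\ref{upper}, since $X(W)$ has at least one square.

Let $F$ be a Finsler metric on $S$. Apply Proposition~\ref{lower} to the systems given by Proposition~\ref{discretization}. Let $n\to\infty$ and then $\varepsilon\to0$. We obtain
\[
q(S)\sys(F)^2\leq\frac\pi4\area(F).
\]
Together with Lemma~\ref{smoothing} and Proposition~\ref{upper}, this gives
\[
\frac4\pi q(S)\leq\sigma_F(S)\leq\frac{\area(X(W))}{\sys(X(W))^2}\leq\frac4\pi q(S).
\]
So equality holds throughout, which proves (1) and (2).

For (3), the constants $A$, $C$, $N$ are explicit and the triangulations $\T$ can be listed. The curves of $\C$ are among the finitely many closed paths of length at most $N$ in the dual graph of $\T$. The cyclic order of the ends of their lifts is found by comparing periodic paths in the dual tree. This determines which of these paths are simple, and it determines the cells, the form $Q$ and the polytope $P_\T$. Lemma~\ref{rational} then computes $q(S)$ and a minimizer. A multicurve as in Proposition~\ref{realize} is found by trying all gluings, and the remaining steps of Proposition~\ref{upper} are combinatorial.
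\end{proof}

\begin{remark}
The lens inserted along a one-sided curve on $t$ strands contributes the area $\frac2\pi t^2$. This is the optimal lower bound of~\cite{SY15} for a Mobius band whose systole and height both equal $t$. In this sense, such Mobius bands are the only ingredient needed to pass from orientable to nonorientable surfaces.
\end{remark}

\section{Systolic inequalities for embedded graphs}\label{sec:graphs}

In this section, we prove Theorem~\ref{graphs}. Write $q=q(S)$, so that $\pi\sigma_F(S)=4q$.

The \emph{medial system} of an embedded graph $G$ is the boundary of a thin neighborhood of $G$, with its two sides made to cross at the middle of each edge. It has one crossing per edge of $G$, and its systole is twice the face-width of $G$. It vanishes in $H_1(S;\Z/2)$. Conversely, the faces of a cellular wall system which vanishes in $H_1(S;\Z/2)$ can be colored in two colors, and the system is the medial system of a graph.

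The quasi-polynomiality relies on the following lemma. Its proof is the usual proximity argument for integer quadratic programs; compare~\cite{DDM17}.

\begin{lemma}\label{quasi}
Let $\Lambda$ be a lattice in a real vector space. Let $P$ be a compact polytope and $Q$ a quadratic form, both rational with respect to $\Lambda$. For $k$ large, whether $kP\cap\Lambda$ is empty depends periodically on $k$. When it is nonempty, the minimum of $Q$ on it is given by a quasi-polynomial in $k$.
\end{lemma}

\begin{proof}
Write $P=\{f_j\geq b_j\}$, with integers $b_j$ and linear forms $f_j$ integral on $\Lambda$. Let $I$ be the bilinear form associated with $Q$. For a set $J$ of indices, let $U_J=\bigcap_{j\in J}\ker f_j$. If $Q$ is positive definite on $U_J$, choose a basis of $U_J$ in $\Lambda$. Otherwise choose a nonzero $d\in U_J\cap\Lambda$ with $Q(d)\leq0$. Let $R$ exceed $|f_j(d)|$ for every $j$ and every chosen vector $d$.

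Take a minimizer $x\in kP\cap\Lambda$ for which the set $J=\{j: f_j(x)-kb_j<R\}$ is maximal. For each vector $d$ chosen for $J$, both $x+d$ and $x-d$ lie in $kP$. Hence $|I(x,d)|\leq Q(d)$.

If $Q(d)\leq0$, then $Q$ is constant on the line $x+\mathbb{R}d$. Moving along this line by steps $d$, we would reach a minimizer with a larger set $J$. So $Q$ is positive definite on $U_J$.

The quantities $f_j(x)-kb_j$ for $j\in J$, and $I(x,d)$ for $d$ in the chosen basis, take finitely many values independently of $k$. They determine $x$. Therefore $x=kv+u$, where $(v,u)$ belongs to a fixed finite set of pairs of rational vectors. For each pair, the condition $kv+u\in kP\cap\Lambda$ is eventually periodic in $k$, and $Q(kv+u)$ is a polynomial in $k$. The minimum of finitely many polynomials eventually agrees with one of them, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
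Deleting an edge lowers the face-width by at most one. So a graph realizing $e(S,k)$ has face-width exactly $k$. Proposition~\ref{lower}, applied to its medial system, gives
\[
e(S,k)\geq4qk^2-2C'k .
\]
Let $W$ and $k_0$ be given by Proposition~\ref{upper}. For every $n$, the system $2nW$ is the medial system of a graph with face-width at least $nk_0$ and at most $4q(nk_0)^2$ edges. Taking $n=\lceil k/k_0\rceil$ gives the asymptotic formula. When $S$ is orientable, $C'=0$, and equality holds for the multiples of $k_0$.

Assume now that $S$ is orientable. For each $\T$, let $\Lambda_\T$ be the lattice of integer solutions $x$ of the matching equations such that every $x(e)$ is even. A labeled multicurve vanishes in $H_1(S;\Z/2)$ exactly when its weight lies in $\Lambda_\T$. We claim that for $k$ large,
\begin{equation}\label{eq:exact}
e(S,k)=\min_\T\ \min\{Q(x): x\in2kP_\T\cap\Lambda_\T\}.
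\end{equation}

Since $q\leq A-1$, the medial system of an optimal graph has at most $A(2k)^2$ crossings for $k$ large. The proof of Proposition~\ref{lower} then produces a point $x\in2kP_\T\cap\Lambda_\T$ with $Q(x)\leq e(S,k)$.

Conversely, let $x$ be any such point. Realize it by Proposition~\ref{realize}, and replace the geodesics by bands of parallel strands as in Proposition~\ref{upper}. No lens is needed, and all bands are annuli. By Lemma~\ref{linear} and Proposition~\ref{finite}, we get a wall system with $Q(x)$ crossings and systole at least $2k$, which vanishes in $H_1(S;\Z/2)$. After applying Lemma~\ref{cleaning}, it is the medial system of a graph with face-width at least $k$ and at most $Q(x)$ edges.

This proves~\eqref{eq:exact}, and Lemma~\ref{quasi} finishes the proof.
\end{proof}

\begin{remark}
Reversibility is used throughout, since lengths are counted by unoriented walls. We do not know whether Theorem~\ref{main} holds for non-reversible metrics. Nor do we know whether an extremal surface can be tiled by a number of squares polynomial in the genus.
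\end{remark}

\end{document}
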